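# Uniform stability of arbitrary bit patterns in temporal lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every on-off pattern, finite or infinite, is carried by a stable stationary state of a defocusing temporal lattice when the pulse phases follow the duobinary rule. In the linearized dynamics the power perturbation stays bounded over all distances. In the full nonlinear dynamics a perturbation of size $\delta$ changes the power profile only by $O(\delta)$ over distances of order $1/\delta$. No constant depends on the pattern or its length. The result holds at the lattice depth used in fiber-loop experiments and, in deep lattices, throughout the first gap away from its edges and midpoint.

---

A periodic potential allows a defocusing medium to hold light in selected lattice sites. The resulting gap solitons can be packed side by side into truncated nonlinear Bloch waves (TBW) [1]. In the time domain such clusters are data words. Bersch, Onishchukov and Peschel propagated single pulses, a six-pulse TBW and two patterns with defects over seven coupling lengths of a phase-modulated fiber loop [2]. They proposed that arbitrary bit patterns can be stabilized in this way. This requires a stability margin that does not shrink as the word grows, which no finite set of examples can establish.

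Later studies coded the stationary states by three-symbol sequences, under hypotheses that were checked numerically [3]. Evans-function computations for one to three pulses revealed weak oscillatory instabilities that earlier work had missed, and left stability elsewhere as a conjecture [4]. For two pulses, Kizin found numerically that the stable relative sign alternates with the number of empty sites between them, and asked about general codes [5]. This sign rule is a theorem for finite patterns of the discrete nonlinear Schrödinger equation at sufficiently weak coupling [6]. That model omits the higher bands, however, and has been justified for deep lattices over finite distances [7]. Rigorous multi-pulse results for the continuous equation concern well-separated pulses [8].

In this Letter, we prove stability for all words at once in the continuous model, at the experimental lattice depth. The energy is indefinite at these states, so it cannot bound perturbations. We replace it by a conserved quadratic form of higher order. Its positivity follows from conditions on single bit slots, and this makes all estimates independent of the word.

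We use the normalized model of Ref. [2] with normal dispersion,

$$i\partial_zU-\partial_t^2U+|U|^2U+N_0\sin^2(t)\,U=0. \tag{1}$$

Real stationary states $U=u(t)e^{i\mu z}$ obey

$$Ku+u^3=0,\qquad K=-\partial_t^2+N_0\sin^2t-\mu. \tag{2}$$

A *word* labels each slot $|t-j\pi|\le\pi/2$, $j\in\mathbb Z$, as a mark or a space. We give the marks signs $\sigma_j=\pm1$ such that consecutive marks separated by $\ell\ge0$ spaces have relative sign $(-1)^\ell$. This is the phase rule of optical duobinary transmission [9]. Given thresholds $0<\xi<\xi'$, a bounded solution of (2) *carries* the word if

$$|u(j\pi)|\le\xi\ \text{ in spaces},\qquad \sigma_ju(j\pi)\ge\xi'\ \text{ in marks}. \tag{3}$$

A small perturbation $U=(u+v)e^{i\mu z}$, $v=a+ib$, evolves to first order as

$$a_z=-L_-b,\quad b_z=L_+a,\qquad L_-=K+u^2,\quad L_+=K+3u^2. \tag{4}$$

We write $\|\cdot\|_n$ for the norm of $H^n(\mathbb R)$.

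**Theorem.** *Assume one of the following:*

*(I) $N_0=6$ and $\mu=3.6$.*

*(II) $\mu/\sqrt{N_0}$ lies in a compact subset of $(1,2)\cup(2,3)$, and $N_0$ exceeds a bound depending on that subset.*

*Then there are constants $\xi,\xi',C$, depending only on $N_0$ and $\mu$, such that every word is carried by a solution $u$ with the following properties. It is square integrable if the word has finitely many marks. Every solution of (4) satisfies, for all $z$,*

$$\|a(z)\|_5\le C\|v(0)\|_5,\qquad \|b(z)\|_5\le C(1+|z|)\|v(0)\|_5. \tag{5}$$

*Every solution of (1) with $\delta=\|U(0)-u\|_5\le1/C$ satisfies, for $|z|\le1/(C\delta)$,*

$$\big\||U|^2-u^2\big\|_3\le C\delta,\qquad \|e^{-i\mu z}U-u\|_3\le C\delta(1+|z|). \tag{6}$$

*In case (I) one can take $\xi=0.28$ and $\xi'=1.1$.*

Equation (5) excludes both exponential and oscillatory instabilities. Its factor $1+|z|$ is the phase drift caused by a change of power, and it cannot be removed: for a finite word, $a=L_+^{-1}u$, $b=zu$ solves (4). We first derive the theorem from three local conditions and then verify them in cases (I) and (II).

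Two comparison principles are needed. Let $E_1<E_2$ be the lowest Neumann eigenvalues of $-\partial_t^2+N_0\sin^2t$ on a slot. They are the lower edges of the first two bands, and we assume $E_1<\mu<E_2$. The value $E_2$ is also the lowest Dirichlet eigenvalue on a *bond* $[j\pi,(j+1)\pi]$. Hence $K+q$ is positive on a bond for every $q\ge0$, and no nontrivial solution of $(K+q)w=0$ has two zeros there. This gives:

- *Bond comparison.* A subsolution ($Kw+w^3\le0$) lies below a supersolution on a bond if it does so at both ends.
- *Forward comparison.* If $(K+q)w\le0$, $w(0)=0$ and $w'(0)\ge0$, then $w\ge0$ on $[0,\pi/2)$, by variation of constants.

Since $\mu>E_1$, energy minimization gives a positive $\pi$-periodic solution $u_B$ of (2), the nonlinear Bloch wave. Every bounded solution $u$ satisfies $|u|\le\bar u$ for every positive $\pi$-periodic supersolution $\bar u$. Otherwise a limit of lattice translates of $\pm u$ would touch a strict supersolution $\theta\bar u$, $\theta>1$, from below. Thus $u_B$ is unique and even, and $|u|\le u_B\le\sqrt\mu$. All derivatives of $u$ are then bounded in terms of $N_0$ and $\mu$. Moreover $u_B$ decreases on $[0,\pi/2]$, because $(K+3u_B^2)u_B'\le0$ there and $u_B'$ vanishes at both ends. We put $X=u_B(0)$.

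On the bond $[0,\pi]$ the energy is strictly convex. So (2) has a unique solution with end values $x,x'$, and it depends continuously on them. Call its initial slope $p(x,x')$. This function is odd, is nondecreasing in $x'$, and satisfies $p(X,X)=0$.

The linear dynamics is described by the forms

$$Q_\omega(a,\beta)=\langle a,L_+a\rangle+\langle\beta,L_-\beta\rangle-2\omega\operatorname{Re}\langle a,\beta\rangle .$$

For $H=K$ or $H=L_-$ they obey

$$Q_\omega\ge\tfrac12\langle a+\beta,(H-\omega)(a+\beta)\rangle+\tfrac12\langle a-\beta,(H+\omega)(a-\beta)\rangle. \tag{7}$$

Let $n^D(\omega)$ and $n^N(\omega)$ count the negative directions of $Q_\omega$ on one slot, with Dirichlet and Neumann conditions respectively. The three local conditions are as follows. The last two must hold uniformly for all solutions satisfying (3).

**(i)** $\xi'<X$, $\;p(\xi,-X)\ge0$ and $p(\xi',-X)\ge0$.

**(ii)** There are $0<\kappa\le E_2-\mu$ and a real normalized function $\varphi$ on a slot, vanishing at its ends, such that $\langle\varphi,L_+\varphi\rangle\le-\kappa$ in every space. In every mark, $L_+\ge\kappa$ with Neumann conditions.

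**(iii)** There are intervals $0<I_1<I_2$ of positive length such that, for $\omega_1\in I_1$ and $\omega_2\in I_2$, the difference $n^D(\omega_1)-n^N(\omega_2)$ is at least $1$ in spaces and at least $0$ in marks.

We construct the carriers from their values $x_j=u(j\pi)$, in the spirit of the anti-integrable limit [10]. The bond solutions join smoothly if

$$F_j=p(x_j,x_{j+1})+p(x_j,x_{j-1})=0 .$$

Let $x_j$ range over $[-\xi,\xi]$ in spaces and over $\sigma_j[\xi',X]$ in marks. By (i) and the properties of $p$, the function $F_j$ has opposite weak signs at the two ends of this range, whatever the neighbors are. The Poincaré–Miranda theorem therefore solves the equations in any finite window with the outer values frozen. The bond solutions are bounded by $u_B$, so a diagonal limit gives a carrier of the whole word.

The duobinary rule enters through the zeros of $u$. Suppose first that all runs of spaces are finite. By (ii) and Sturm's theorem, $u$ vanishes inside every space. Between consecutive marks separated by $\ell$ spaces there are $\ell+1$ bonds, hence at most $\ell+1$ zeros, all simple. The sign rule forces their number to have the parity of $\ell$. So there is exactly one zero per space and no other. Call a finite union of consecutive slots a *box*. Sturm's theorem now gives

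$$L_-\text{ has at most }k\text{ negative Dirichlet eigenvalues in a box with }k\text{ spaces.} \tag{8}$$

If a word has an infinite run of spaces, we replace its distant slots by marks and take a local limit of the resulting carriers. Both (3) and (8) survive this limit.

Condition (ii) also opens a gap. In a box, $L_+\le-\kappa$ on the span of the $k$ translates of $\varphi$ to the spaces. Neumann bracketing allows at most $k$ eigenvalues below $\kappa$. Hence $\|L_+w\|_0\ge\kappa\|w\|_0$ for compactly supported $w$, and $L_+$ is invertible on the line, uniformly in the word. The same argument applies to $L_-$ on a half-line of spaces. Taking for $w$ longer and longer cutoffs of $u$, for which $\|L_-w\|_0$ stays bounded, shows that finite words have $u\in L^2$.

We now come to the central estimate. With $\Psi=(a,ib)$, Eq. (4) reads $\Psi_z=iA\Psi$. Here $A=\Sigma\mathcal L$, where $\mathcal L=\operatorname{diag}(L_+,L_-)$ and $\Sigma$ exchanges the two components. The forms $e_n=\langle A^n\Psi,\mathcal LA^n\Psi\rangle$ are conserved. Set $P(\omega)=\omega(\omega^2-\omega_1^2)(\omega^2-\omega_2^2)$. We claim that

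$$B[\Psi]=\langle\Psi,\Sigma P(A)\Psi\rangle=e_2-(\omega_1^2+\omega_2^2)e_1+\omega_1^2\omega_2^2e_0\ \ge\ 0. \tag{9}$$

Physically, the modes of negative energy belong to the empty slots and have frequencies between $\omega_1$ and $\omega_2$, where $P$ reverses their sign. In operator language $P$ is a definitizing polynomial [11]. We obtain it from the graphical count of Krein signatures [12].

By density it suffices to take $\Psi$ smooth and supported inside a box, with $k$ spaces. Choose a real space of functions vanishing outside the box, of finite dimension $M$. Let it contain the real and imaginary parts of the components of $\Psi$, $A\Psi$, $A^2\Psi$, and also the Dirichlet trial functions that realize $n^D(\omega_1)$ in each slot. Compressing $L_\pm$ to this space leaves $B[\Psi]$ unchanged.

Let $n(\omega)$ be the number of negative eigenvalues of the $2M\times2M$ matrix $\mathcal L-\omega\Sigma$, whose form is $Q_\omega$. From (8) and $L_+\ge L_-$, and from bracketing and (iii), we have

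$$n(0)\le2k,\qquad n(\omega_1)-n(\omega_2)\ge k,\qquad n(\infty)=M. \tag{10}$$

Adding small positive definite matrices to $L_\pm$ preserves (10). A generic such addition makes the eigenvalues of $A$ simple and different from the zeros of $P$.

At a real eigenvalue $\omega$ with eigenvector $\psi$, the count $n$ jumps by $\epsilon(\omega)=\operatorname{sgn}\langle\psi,\Sigma\psi\rangle=\pm1$. Summing over the positive eigenvalues, in the three intervals on which $P$ has signs $+,-,+$, gives

$$\sum_{\omega>0}\epsilon(\omega)\operatorname{sgn}P(\omega)=M+2[n(\omega_1)-n(\omega_2)]-n(0)\ \ge\ M .$$

The spectrum is symmetric under $\omega\to-\omega$, so there are at most $M$ terms. Hence all eigenvalues are real and every term equals $+1$. Both $\epsilon$ and $P$ are odd, so $\epsilon P>0$ at negative eigenvalues too. The eigenvectors form a $\Sigma$-orthogonal basis, and therefore $B\ge0$. Letting the added matrices tend to zero proves (9).

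The freedom in choosing $\omega_1,\omega_2$ turns positivity into coercivity. From now on, $\lesssim$ hides constants that depend only on $N_0$ and $\mu$. Fix $(\omega_1^2,\omega_2^2)$ at the center of a rectangle of admissible values. Then $B$ is the mean of the four nonnegative forms $B_i$ at the corners, so $B_i\le4B$. Each $B_i$ is bounded on $H^5$, and the Cauchy–Schwarz inequality gives $\|P_i(A)\Psi\|_{-5}^2\lesssim B$.

The mixed difference of the four polynomials $P_i$ is a nonzero multiple of $\omega$. Thus $|e_0|+\|A\Psi\|_{-5}^2\lesssim B$. The leading term of $e_2$ is $\|\partial_t^3A\Psi\|_0^2$, so (9) yields $\|A\Psi\|_3^2\lesssim B+\|A\Psi\|_2^2$. Interpolating between $H^3$ and $H^{-5}$, we obtain

$$\|L_+a\|_3^2+\|L_-b\|_3^2\ \lesssim\ B\ \lesssim\ \|v\|_5^2. \tag{11}$$

Since $B$ is conserved and $L_+$ is invertible, this bounds $\|a\|_5$ for all $z$. Integrating $b_z=L_+a$ and using $\|b\|_5\lesssim\|L_-b\|_3+\|b\|_3$ completes the proof of (5).

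Moving to the nonlinear problem, we extend $B$ to a modified energy built from $z$-derivatives, a device known from estimates of Sobolev norms [13]. Put $W=u+v=e^{-i\mu z}U$, $\rho=|W|^2-u^2$ and $(f,h)=\operatorname{Re}\langle f,h\rangle$. Equation (1) gives

$$W_z=i(L_-v+\rho W),\qquad W_{zz}=iL_WW_z,\qquad L_Wh=Kh+2|W|^2h+W^2\bar h .$$

The relative energy $\mathcal E_0=(v,L_-v)+\frac12\|\rho\|_0^2$ is exactly conserved. We define

$$\mathcal E=(W_{zz},L_WW_{zz})-(\omega_1^2+\omega_2^2)(W_z,L_WW_z)+\omega_1^2\omega_2^2\mathcal E_0. \tag{12}$$

The phase drift makes $v$ much larger than $\rho$. We must therefore show that $\mathcal E$ controls $\rho$ and $W_z$ whenever $\|v\|_3\le\varepsilon$, for a fixed small $\varepsilon$.

To this end, write $L=L_u$ and set

$$\tilde a=L_+^{-1}(L_-a+u\rho),\qquad \tilde v=\tilde a+ib,\qquad a_*=a-\tilde a,\qquad \rho_*=\rho-2u\tilde a .$$

Then $L_-a_*+u\rho_*=0$. The cross terms in $\mathcal E_0$ cancel, leaving

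$$W_z=i(L\tilde v+\rho v),\qquad \mathcal E_0=e_0[\tilde v]+(a_*,L_-a_*)+\tfrac12\|\rho_*\|_0^2. \tag{13}$$

Let $h$ be the $L_-$-orthogonal projection of $a_*$ onto the span of the translates of $\varphi$ to the spaces. By (8) and density, the form of $L_-$ is nonnegative on the complement. Hence $(a_*,L_-a_*)\ge-\lambda$, where $\lambda=-(h,L_-h)=(uh,\rho_*)$. Condition (ii) and $u^2\le\mu$ give $\lambda\ge(2+\kappa/\mu)\|uh\|_0^2$. Therefore $\lambda\le\|\rho_*\|_0^2/(2+\kappa/\mu)$, and

$$\mathcal E_0-e_0[\tilde v]\gtrsim\|\rho_*\|_0^2. \tag{14}$$

Put $\vartheta=\|L\tilde v\|_3+\|\rho_*\|_0$. Invertibility of $L_+$ gives $\|\rho\|_0\lesssim\vartheta$. To control derivatives of $\rho$, let $V=N_0\sin^2t$ and use $W''=(V-\mu+|W|^2)W+iW_z$. Differentiating $|W|^2$ three times and subtracting the same identity for $u^2$, we find

$$\rho'''=4(V-\mu)\rho'+2V'\rho+3[(2u^2+\rho)\rho]'+O(|W_z|+|W_z'|).$$

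Thus $\|\rho\|_3\lesssim\|\rho\|_0+\|W_z\|_1$. Together with (13), for small $\varepsilon$ this yields

$$\|\rho\|_3+\|W_z\|_3\lesssim\vartheta,\qquad \|W_z-iL\tilde v\|_3+\|W_{zz}-(iL)^2\tilde v\|_1\lesssim\varepsilon\vartheta .$$

The first two terms of (12) therefore differ from those of $B[\tilde v]$ by $O(\varepsilon\vartheta^2)$. Equations (11) and (14) now give $\mathcal E\gtrsim\vartheta^2$.

In the derivative of $\mathcal E$ all quadratic terms cancel, because $(f,if)=0$. With $\dot L=\partial_zL_W$, what remains is

$$\mathcal E_z=(W_{zz},\dot LW_{zz})+2(L_WW_{zz},i\dot LW_z)-(\omega_1^2+\omega_2^2)(W_z,\dot LW_z).$$

Hence $|\mathcal E_z|\lesssim\|W_z\|_3^3\lesssim\mathcal E^{3/2}$. This computation holds for smooth data and extends to $H^5$ by continuous dependence.

Initially $\mathcal E\lesssim\delta^2$. This bound persists for $|z|\le1/(C\delta)$ as long as $\|v\|_3\le\varepsilon$. Integrating $W_z$ gives $\|v\|_3\lesssim\delta(1+|z|)$, which stays below $\varepsilon$ on that interval if $C$ is large. The solution continues while its $H^1$ norm is bounded, so (6) follows.

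We next verify (i)–(iii) for the experimental lattice, case (I). Only arithmetic with trigonometric polynomials is required. With $c=\cos t$, $s=\sin t$ and $y=c^2$, we have $K=-\partial_t^2+2.4-6y$.

In the Neumann bases $\cos2nt$ and $\sin(2n+1)t$, the operator $-\partial_t^2+6s^2$ is tridiagonal. Its diagonals are $3,7,19,\dots$ and $5.5,12,28,\dots$. The squared off-diagonal entries are $2.25$, except for the first one in the cosine basis, which is $4.5$. By diagonal dominance, dropping all rows after the third costs at most $1.5$ on the third diagonal entry. The positive pivots

$$0.95-\frac{4.5}{4.95-2.25/15.45}>0,\qquad 0.35-\frac{2.25}{6.85-2.25/21.35}>0$$

show that $E_1>2.05$ and $E_2>5.15$. Also $E_1\le3<\mu$. By (7) with $H=K$, we get $n^N(\omega_2)\le1$ on a small interval $I_2$ around $1.55$.

We use the following comparison functions on $[0,\pi]$, the last one only for $t<\pi/2$:

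$$\begin{aligned}
\bar u&=1+0.458\cos2t+0.02\cos4t,\\
\eta&=1+2s-2s^2-0.75s^3+0.6s^4,\\
m&=0.27-0.54c+\begin{cases}0.3c^2-0.25c^3-0.06c^4,&c\ge0,\\ 0.32c^2-0.35c^3,&c\le0,\end{cases}\\
f&=-0.2+0.8c+0.5c^3,\\
\zeta&=\tfrac12(1+y)\tan t .
\end{aligned}$$

Here $\eta>0$ and $m$ is $C^1$. They satisfy

$$K\bar u+\bar u^3>0,\quad K\eta>0,\quad Km+m^3>0,\quad Kf+f^3<0,\quad (K+\bar u^2)\zeta\le0. \tag{15}$$

To check this, we first compute

$$\begin{aligned}
K\eta&=0.4-0.7s-2s^2+7.95s^3-4.56s^4-4.5s^5+3.6s^6,\\
Km&=0.048-0.336c+1.02c^2+0.39c^3-2.904c^4+1.5c^5+0.36c^6\quad(c\ge0).
\end{aligned}$$

In each row of the table below, the first coefficient exceeds the sum of the moduli of the others by far more than the rounding error. The $T_n$ are Chebyshev polynomials.

| Function | Basis | Coefficients for $n=0,\dots,6$, times $10^4$ |
|---|---|---|
| $K\bar u+\bar u^3$ | $\cos2nt$ | $314,\ 10,\ 19,\ 216,\ 37,\ 1,\ 0$ |
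| $K\eta$ | $T_n(2s-1)$ | $2422,\ -720,\ 586,\ -454,\ -75,\ 123,\ 18$ |
| $Km-0.022c^3$, $c\ge0$ | $T_n(2c-1)$ | $338,\ -15,\ -2,\ 5,\ 182,\ 50,\ 2$ |

The remaining checks are these.

- For $c\ge0$ we have $m+0.28c=(1-c)(0.27+0.01c+0.31c^2+0.06c^3)\ge0$. Hence $m^3\ge-0.022c^3$.
- For $\gamma=-c\ge0$, the polynomial $Km+m^3$ has coefficients $0.0277$, $-0.1459$, $0.7342$, $1.2639$, $-1.2509$, $-1.4465$, $0.4949$, $0.3060$, $0.1176$, $0.0429$ in ascending powers of $\gamma$. Dividing by $(1-\gamma)^2$ gives the positive quadratic $0.0277-0.0905\gamma+0.5254\gamma^2$ plus a power series with positive coefficients.
- The part of $-(Kf+f^3)$ that is even in $c$ is $0.488-0.816y+0.48y^2+0.15y^3>0.141$. The odd part has coefficients $-0.0346$, $0.0316$, $0.0443$, $-0.0138$, $-0.0005$ in $\cos t,\cos3t,\dots,\cos9t$. Its modulus is thus below $0.126$.
- Convexity in $y$ gives $\bar u^2\le0.35+2y$, and $\zeta''/\zeta=2(1-2y^2)/(y+y^2)$. The last inequality in (15) then reduces to $(y-\frac34)^2(4y+\frac{13}4)+\frac{11-8y}{64}\ge0$.

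Condition (i) now follows from bond comparison. We have $X\le\bar u(0)=1.478$. The supersolution $m$ runs from $-\xi=-0.28$, with zero slope, to $1.48$. Hence $p(-\xi,X)\le0$. The subsolution $f$ runs from $\xi'=1.1$, with zero slope, to $-1.5$. Hence $p(\xi',-X)\ge0$. Let $\varphi$ be the normalized multiple of $\cos t+\frac16\cos3t$. Then

$$\langle\varphi,K\varphi\rangle=-d,\qquad d=246/185>1.3297 .$$

Since $K+u_B^2\ge0$, we get $X^2\ge d$, and so $X>\xi'$.

Consider a space centered at $t=0$. Replacing $u$ by $-u$ if necessary, write $u(0)=\theta\xi$ with $0\le\theta\le1$. Bond comparison gives

$$-u\le m+(1-\theta)\xi\eta \tag{16}$$

on $[0,\pi]$, and likewise for $u(-t)$. Equality holds at $t=0$, so $|u'(0)|\le2(1-\theta)\xi$. Both $u_B$ and $\zeta$ are subsolutions of the linear operator $K+u^2$. Forward comparison therefore gives $u\le\theta\xi u_B/X+2(1-\theta)\xi\zeta$ on $[0,\pi/2)$.

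For the lower bound, the function $m+\xi\eta$ is nonnegative by bond comparison. On $[0,\pi/2]$ we have $m\le0.27<\bar u$, so $(K+\bar u^2)(m+\xi\eta)\ge0$ there. Forward comparison gives $m+\xi\eta\le2\xi\zeta$. The right side of (16) equals $\theta m+(1-\theta)(m+\xi\eta)$, so altogether

$$|u(t)|\le\xi\,[\,\theta+2(1-\theta)\zeta(|t|)\,].$$

Direct integration gives $\int4\zeta^2\varphi^2=271/296<1$. Hence $r=\int u^2\varphi^2\le\xi^2=0.0784$. It follows that $\langle\varphi,L_+\varphi\rangle=-(d-3r)<-1$ and

$$(d-3r)(d-r)>1.369 .$$

Thus $Q_\omega$ is negative definite on the span of $(\varphi,0)$ and $(0,\varphi)$ for $\omega^2\le1.36$.

In a mark we take $a=\cos t$ and $\beta=\cos t+0.1\cos3t$, and divide all integrals by $\pi/2$. We use $u^2\le\bar u^2$ and the exact expansion

$$\bar u^2=1.105082+0.92516\cos2t+0.144882\cos4t+0.00916\cos6t+0.0002\cos8t .$$

This gives $\langle a,L_+a\rangle<3.603$, $\langle\beta,L_-\beta\rangle<0.370$ and $\langle a,\beta\rangle=1$. Since $3.603\times0.370<1.34$, the form $Q_\omega$ has a negative direction for $\omega^2\ge1.34$. Condition (iii) therefore holds with $I_1=[\sqrt{1.34},\sqrt{1.36}]$.

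For the remaining part of (ii), bond comparison gives $\sigma_ju\ge f$ in a mark, with $t$ measured from its center. We have $f\ge1.1c^3$ for $c\ge0.3$. Hence $L_+\ge-\partial_t^2+G$ with $G=2.39-6y+3.63y^3$.

The function $G$ has mean above $0.52$, variance below $1.09$ and minimum above $-0.6$. Its Neumann ground state is even, and $-\partial_t^2\ge4$ on even functions of zero mean. Split a test function into its mean and the remainder. The resulting $2\times2$ form is positive because $0.52\,(4-0.6)>1.09$. This completes case (I).

For deep lattices, case (II), we argue along arbitrary sequences with $N_0\to\infty$ and $\mu/\sqrt{N_0}\to\nu\in(1,2)\cup(2,3)$. Rescale $t=N_0^{-1/4}\tau$ and $u=N_0^{1/4}w$, and measure frequencies in units of $\sqrt{N_0}$. On a slot the potential tends to $\tau^2$ and is at least $(2\tau/\pi)^2$. Low Dirichlet and Neumann eigenvalues therefore converge to those on the line. In particular $E_1\to1$ and $E_2\to3$.

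By the maximum principle, the rescaled $u_B$ is uniformly $O(e^{-|\tau|})$ on the slot. Hence the restrictions of bounded solutions to slots converge, along subsequences, to decaying solutions of

$$-w''+\tau^2w+w^3=\nu w .$$

The second eigenvalue of $-\partial_\tau^2+\tau^2+w^2$ is at least $3>\nu$. So $w$ is $0$ or $\pm\Phi$, where $\Phi$ is the unique positive solution. The limit of $u_B$ is $\Phi$, because $K+u_B^2\ge0$ and $\nu>1$. We choose $\xi=X/3$ and $\xi'=2X/3$. Then spaces converge to $0$ and marks to $\pm\Phi$.

The bond solutions appearing in (i) converge to half-line solutions with $0<w<\Phi$. Their Wronskian with $\Phi$ gives

$$w'(0)\Phi(0)=\int_0^\infty w\Phi(\Phi^2-w^2)\,d\tau>0 ,$$

which proves (i). Condition (ii) holds with $\varphi$ a cut-off Gaussian, since $1-\nu<0$ and $L_+=L_-+2\Phi^2>0$ in the limiting mark.

For (iii), take short intervals $I_1$ and $I_2$ just below and just above $\nu-1$. In the limiting space, $Q_\omega$ has eigenvalues $2n+1-\nu\pm\omega$, $n\ge0$. Since $\nu\ne2$, only $1-\nu+\omega$ changes sign at $\omega=\nu-1$, and the count drops by one.

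In the limiting mark, $Q_\omega$ is nondegenerate with exactly one negative direction for all $0<\omega<2$. To see this, treat the two parities separately.

- The even eigenvalues of $L_-$ are $0$ and numbers not below $5-\nu>2$. So (7) allows at most one nonpositive even direction, and $(\varepsilon\Phi,\Phi)$ is negative for small $\varepsilon>0$.
- On odd functions $Q_0>0$, and $Q_2$ has the dipole (Kohn) zero mode $(-\Phi',\tau\Phi)$ [14]. Both components are positive for $\tau>0$, since $L_+(-\Phi')=2\tau\Phi$ and $L_+>0$. The coupling in $Q_2$ is negative, so this mode is its ground state on the half-line. Thus $Q_2\ge0$, and $Q_\omega>0$ for $0<\omega<2$.

These counts persist for large $N_0$, which proves (iii) and completes the proof of the theorem.

With the fiber parameters of Ref. [2], the marks of case (I) have peak powers between 10 and 19 mW and energies below 0.94 pJ. The launched 30 mW, 25 ps pulses carried about 0.75 pJ. At slot centers, marks are more than fifteen times as intense as spaces. The result agrees with Ref. [4], where the first oscillatory instability of a single pulse at this depth appears near $\mu=4.39$ in the present units. The sign rule calls for a phase flip of $\pi$ across a single defect. In-phase pulses separated by one empty slot were indeed found to be unstable in Ref. [5].

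The theorem concerns the averaged, lossless model (1), and it measures the total perturbation rather than the noise per slot. We have not evaluated $C$. The nonstationary "piggyback" states of Ref. [2] are not covered. Nonlinear stability over infinite distances is not claimed, and modes of negative energy are known to cause slow instabilities in related problems [15].

In conclusion, every binary word with duobinary phases has a stable carrier in the continuous temporal lattice. Linear stability holds over all distances. Nonlinear propagation over any prescribed distance $z\ge1$ tolerates perturbations of order $1/z$, with the same constant for a single pulse, a TBW of any length and an infinite aperiodic message.

---

[1] J. Wang, J. Yang, T. J. Alexander, and Yu. S. Kivshar, Phys. Rev. A **79**, 043610 (2009).

[2] C. Bersch, G. Onishchukov, and U. Peschel, arXiv:1207.6492.

[3] G. L. Alfimov and A. I. Avramenko, Physica D **254**, 29 (2013).

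[4] P. P. Kizin, D. A. Zezyulin, and G. L. Alfimov, arXiv:1604.01953.

[5] P. P. Kizin, arXiv:1611.09262.

[6] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[7] D. Pelinovsky and G. Schneider, arXiv:0711.2694; A. Sacchetti, arXiv:1902.09143.

[8] L. Bengel and B. de Rijk, arXiv:2502.02467.

[9] K. Yonenaga and S. Kuwano, J. Lightwave Technol. **15**, 1530 (1997).

[10] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[11] H. Langer, in Lecture Notes in Mathematics **948** (Springer, 1982), p. 1.

[12] R. Kollár and P. D. Miller, arXiv:1209.3185.

[13] F. Planchon, N. Tzvetkov, and N. Visciglia, Anal. PDE **10**, 1123 (2017).

[14] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[15] P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, arXiv:1412.1522.
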